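# Optimal Decentralized Sequential Change Diagnosis under Communication Rate Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sequential change diagnosis is studied in a network whose nodes observe separate data streams and whose links must be used rarely before the change. A fusion center has to detect the change and name the post-change distribution, subject to bounds on the false alarm rate, the worst-case conditional probability of misidentification, and the pre-change rate of use of every link. For independent streams, the smallest possible delay is determined to first order. The result covers every directed network, every finite set of alternatives, and all communication rates from continuous transmission down to one message per false alarm period. The answer is given by a threshold cascade on the network and by Hoeffding's error exponent, which measures the evidence carried by silence. The lower bound holds for all interactive protocols with messages of unlimited size, and a rule of votes and vetoes attains it for all alternatives at once. The problem is also solved for dependent, finite-valued streams in a star network. Finally, the $M$-th alarm rule, whose analysis was left open by Warner and Fellouris, is shown to fail at every threshold, and an optimal one-shot replacement is given.

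## I. Introduction

The theory of quickest change detection grew out of Page's CuSum chart [1], whose minimax optimality was established by Lorden [2] and Moustakides [3]. In fault monitoring, navigation and surveillance, an alarm should also say what went wrong. This leads to *sequential change diagnosis*, in which one of finitely many post-change distributions must be named upon stopping. Procedures and lower bounds for this problem were developed in [4]–[9], under the assumption that one decision maker sees every observation.

Warner and Fellouris [10] pointed out the cost of that assumption in sensor networks. They studied the min-CuSum, in which a sensor transmits only when its own CuSum statistic crosses a threshold. When the change affects exactly one of several independent channels, they proved that this rule controls misidentification uniformly in the change point, and they deduced its asymptotic optimality when false alarms are sufficiently rarer than misidentifications. They proposed decentralized diagnosis as a subject for further work. In particular, they left open the case in which $M>1$ channels are affected and one stops at the $M$-th local alarm.

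More is known about decentralized *detection* [11]. Mei's voting rule [12] attains the centralized delay to first order when all sensors are affected. The D-CuSum [13] has bounded loss at any fixed communication rate. Censoring [14] has been used to limit pre-change transmissions in [15], [16]. One-shot and $M$-th alarm rules are analyzed in [17], [18], and isolation by local CuSum rules in [19]. These works mainly compare particular schemes with a centralized benchmark. To our knowledge, the best possible delay has not been determined once the transmission rates are too low for that benchmark to be reached, with or without an identification constraint.

Our main contribution is to determine this delay (Theorem 1). The network is an arbitrary directed graph, possibly with feedback and cycles, and each link has its own bound on its pre-change rate of use. The formula has two ingredients.

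- A link can become active only after the evidence available at its origin exceeds the logarithm of its inverse rate. Active links deliver more evidence, so activity spreads as a cascade.
- Nodes that the fusion center does not hear still contribute, because their silence excludes some alternatives. The exact value of this silence is a Hoeffding exponent.

Theorem 1 gives the exact gain from feedback, and it leads to an answer to the question in [10] about the $M$-th alarm rule. Theorem 2 treats dependent streams.

Several tools are classical. The choice of a change point by averaging is in the spirit of Lai [20], and window-limited diagnosis rules go back to [7]. The votes in our procedure are related to Mei's rule [12]. The exponent for silence is that of Hoeffding [21] and Blahut [22]. The minimization under marginal constraints in Theorem 2 resembles the one in zero-rate hypothesis testing [23], [24].

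Section II formulates the problem and Section III describes the algorithm. Section IV contains the results, Section V works out a Gaussian example, and Section VI concludes. The two theorems are proved in Appendixes A–D.

We write $\mathrm{KL}(r\|g)$ for Kullback–Leibler divergence, and $\vee,\wedge$ for maximum and minimum. For a vector $x$ and an index set $S$, we set $x(S)=\sum_{k\in S}x_k$. Inequalities between vectors are coordinatewise. Integer parts are omitted from times such as $tL$.

## II. Problem Statement

The nodes are $V=\{0,1,\dots,d\}$, and node $0$ is the fusion center. At time $n\in\mathbb N$, node $k$ observes $X_{k,n}$. All observations are independent. The density of $X_{k,n}$ is $f_k$ for $n\le\nu$ and $g_{k,i}$ for $n>\nu$. The change point $\nu\ge0$ and the fault $i\in\mathcal I$ are unknown, and $2\le|\mathcal I|<\infty$. The corresponding law is $\mathbb P_{\nu,i}$, and $\mathbb P_\infty$ is the law without a change.

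We allow $g_{k,i}=f_k$. If this holds for every $i$, we say that node $k$ has no observations. We assume that the divergence between any two densities of the same node is finite, and we set

$$I_{k,i}=\mathrm{KL}(g_{k,i}\|f_k),\qquad I_{k,ij}=\mathrm{KL}(g_{k,i}\|g_{k,j}),\qquad \mathbf I_i=(I_{k,i})_{k\in V}.$$

The totals $I_i=\sum_kI_{k,i}$ and $I_{ij}=\sum_kI_{k,ij}$, $i\neq j$, are assumed positive.

The nodes are joined by a set $\mathcal E$ of directed links, and every node has a path to $0$. Each sampling time is followed by finitely many stages of communication. In each stage, every node decides whether to use each outgoing link and what to send. It may use its own observations, all messages it has received together with their times, and a random seed shared by the network. Message size, memory and computation are unrestricted. After the last stage, node $0$ may raise the alarm on the basis of its own information.

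Let $T$ be the time of the alarm and $D\in\mathcal I$ the declared fault. We regard the transmission rules as defined also after $T$. Let $\mathcal F_n$ be generated by the seed and all observations up to time $n$. Let $N_{kl}$ be the number of times $n\le T$ at which link $(k,l)$ is used.

The class $\mathcal C(\alpha,\beta,\eta)$ consists of the procedures that satisfy

$$1/\alpha\le\mathbb E_\infty[T]<\infty,\tag{1}$$

$$\max_{i}\sup_{\nu}\mathbb P_{\nu,i}(D\ne i\mid T>\nu)\le\beta,\tag{2}$$

$$\mathbb E_\infty[N_{kl}]\le\eta_{kl}\,\mathbb E_\infty[T]\quad\text{for all }(k,l)\in\mathcal E.\tag{3}$$

The false alarm and misidentification constraints are those of [10]. Constraint (3) bounds the long-run fraction of time that a link is used when there is no change and the system restarts after each false alarm.

We measure delay by Lorden's criterion and by Pollak's [25]:

$$\mathcal J_i[T]=\sup_\nu\operatorname{ess\,sup}\mathbb E_{\nu,i}[T-\nu\mid\mathcal F_\nu,T>\nu]\ \ge\ \mathcal P_i[T]=\sup_\nu\mathbb E_{\nu,i}[T-\nu\mid T>\nu].$$

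The finiteness in (1) excludes no procedure with finite delay. Indeed, if $\mathcal P_i[T]<\infty$, there is an $n$ with $\mathbb P_{\nu,i}(T\le\nu+n\mid T>\nu)\ge1/2$ for all $\nu$. By absolute continuity, the same probability under $\mathbb P_\infty$ is bounded away from zero.

We let the constraints depend on a scale $L\to\infty$, so that $\beta\to0$ and

$$\frac{|\log\alpha|}{L}\to a,\qquad\frac{|\log\beta|}{L}\to b,\qquad\frac{|\log\eta_{kl}|}{L}\to c_{kl},\qquad c_{kl}\le a^*\equiv a\vee b\in(0,\infty).\tag{4}$$

Individual exponents may be zero. Every sequence of constraints with $\beta\to0$ and $\alpha\wedge\beta\le\eta_{kl}\le1$ satisfies (4) along subsequences, with $L=|\log(\alpha\wedge\beta)|$.

### A. The Multichannel Setup

Here node $0$ has no observations and $\mathcal I$ is a family of non-empty subsets of $\{1,\dots,d\}$. Under fault $A$, the density of sensor $k$ changes to $q_k$ if $k\in A$ and is unchanged otherwise. In the *$M$-fault* problem, $\mathcal I$ consists of the subsets of size $M$. In the *concurrent-fault* problem, it consists of all non-empty subsets.

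### B. Architectures

The *star* has the links $(k,0)$, and we write $c_k=c_{k0}$. The *star with feedback* also has the links $(0,k)$. The centralized problem is the case $\eta_{kl}\equiv1$.

A procedure is *one-shot* if it uses each link at most once. Then (1) implies (3) with $\eta_{kl}=\alpha$. Thus (4) includes the whole range between centralized and one-shot operation.

## III. The Vote–Veto Algorithm

### A. The Nodes That Can Be Heard

Suppose that the recent data of node $k$ have probability about $e^{-Lx_k}$ under $\mathbb P_\infty$. We call $x_k$ the *surprise* of node $k$. In view of (3), a node should be able to use link $(k,l)$ only if the total surprise known to it is at least $c_{kl}$.

For $\mathcal O\subseteq\mathcal E$, let $K_k(\mathcal O)$ consist of $k$ and all nodes with a path to $k$ in $\mathcal O$. Given $x\in[0,\infty)^V$, start from $\mathcal O=\emptyset$ and repeatedly add every link $(k,l)$ with

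$$x\big(K_k(\mathcal O)\big)\ge c_{kl}.$$

This cascade ends with a set $\mathcal O(x)$ of *open* links. The *heard set* is $K(x)=K_0(\mathcal O(x))$.

At time $tL$ after fault $i$, the surprise vector is $t\mathbf I_i$. With $K=K(t\mathbf I_i)$, the evidence at the fusion center against the absence of a change is

$$F_i(t)=t\,\mathbf I_i(K).\tag{5}$$

### B. The Evidence in Silence

A node with density $g_{k,j}$ may, by chance, produce $vL$ observations whose surprise is at most $y$. The exponent of this event is

$$H_{k,j}(v,y)=\min\big\{v\,\mathrm{KL}(r\|g_{k,j}):\ v\,\mathrm{KL}(r\|f_k)\le y\big\},\tag{6}$$

where the minimum is over densities $r$.

Now suppose that the fusion center sees what it would typically see $tL$ steps after fault $i$. The truth could be a fault $j$ that began $sL$ steps later. For this to happen, the nodes in $K$ must imitate fault $i$ and the other nodes must remain unheard. The exponent of the most likely such explanation is

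$$G_{ij}(t)=\inf_{s,y}\Big\{\sum_{k\in K}\big[sI_{k,i}+(t-s)I_{k,ij}\big]+\sum_{k\notin K}H_{k,j}(t-s,y_k)\Big\}.\tag{7}$$

The infimum is over $s\in[0,t]$ and over *feasible* $y\in[0,\infty)^V$, meaning that $y=t\mathbf I_i$ on $K$ and $K(y)=K$. Taking $s=t$ shows that $G_{ij}\le F_i$. We define

$$t_i^*=\inf\big\{t>0:\ F_i(t)>a\ \text{ and }\ G_{ij}(t)>b\ \text{ for all }j\ne i\big\}.\tag{8}$$

This number is positive and finite (Appendix A).

### C. The Procedure

For $\theta\in[0,1]$, let $r_{k,j,\theta}$ be the density proportional to $f_k^{1-\theta}g_{k,j}^\theta$. Fix tuning parameters $\rho>1$, $m\in\mathbb N$ and $\varepsilon>0$, and put $\bar y=1+\max c_{kl}$.

For each fault $i$, choose a value $t=t_i$ that satisfies the inequalities in (8). Let $K=K(t\mathbf I_i)$ and $w=\lceil\rho tL\rceil$. The *voters* for $i$ are the nodes $k\in K$ with $I_{k,i}>0$. At each time $n\ge w$, every node computes a score $S_k$ from its last $w$ observations, which we label $\xi_1,\dots,\xi_w$.

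1. *Votes.* A voter sets $S_k=tI_{k,i}$ if, for all $j\in\mathcal I$ and $0\le u\le w$,
$$\sum_{v\le u}\log\frac{g_{k,i}}{f_k}(\xi_v)+\sum_{v>u}\log\frac{g_{k,i}}{g_{k,j}}(\xi_v)\ \ge\ uI_{k,i}+(w-u)I_{k,ij}-\varepsilon L.\tag{9}$$
Otherwise it sets $S_k=0$.

2. *Vetoes.* Every other node computes
$$Y_k=\max_{j\in\mathcal I}\ \max_{\theta\in\{1/m,2/m,\dots,1\}}\ \max_{0\le u\le w}\ \sum_{v>u}\log\frac{r_{k,j,\theta}}{f_k}(\xi_v)\tag{10}$$
and sets $S_k=\bar y\wedge\varepsilon\big(\lfloor Y_k/(\rho\varepsilon L)\rfloor-1\big)^+$.

3. *Forwarding.* Each node keeps a list of nodes with positive scores, together with those scores. Initially the list contains only its own score, if positive. In each of $|V|^2$ stages, node $k$ sends its list on link $(k,l)$ if the list is non-empty and its scores sum to at least $c_{kl}$. Received lists are merged.

4. *Acceptance.* Node $0$ accepts $i$ if the nodes on its list are exactly the voters for $i$.

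These steps are run afresh at each time, in parallel for all $i$. The procedure stops at the first acceptance and declares an accepted fault.

The statistic (10) is a window-limited version of the one behind the min-CuSum, computed over the true alternatives and over weakened versions of them. Section V shows why the weakened alternatives matter.

## IV. Main Results

**Theorem 1.** Assume (4).

(i) Every family of procedures in $\mathcal C(\alpha,\beta,\eta)$ satisfies $\liminf\mathcal P_i[T]/L\ge t_i^*$ for every $i\in\mathcal I$.

(ii) For every $\delta>0$, the vote–veto procedure can be tuned so that it belongs to $\mathcal C(\alpha,\beta,\eta)$ for large $L$ and satisfies $\limsup\mathcal J_i[T]/L\le t_i^*+\delta$ for every $i\in\mathcal I$. Its messages take values in a finite set that does not depend on $L$.

Consequently,

$$\inf_{\mathcal C(\alpha,\beta,\eta)}\mathcal J_i[T]\ \sim\ \inf_{\mathcal C(\alpha,\beta,\eta)}\mathcal P_i[T]\ \sim\ t_i^*L .$$

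Letting $\delta\to0$ slowly gives one family of procedures that attains this for all $i$.

*Proof.* Appendixes B and C. ∎

If constraint (2) is dropped and $c_{kl}\le a$, the same proof gives the theorem with $t_i^*=\inf\{t:F_i(t)>a\}$. This solves the corresponding detection problem.

### A. Networks With and Without Feedback

When all $c_{kl}=0$, we have $K=V$, and (8) reduces to the centralized benchmark

$$t_i^{\rm cen}=\frac{a}{I_i}\vee\frac{b}{I_i\wedge\min_{j\ne i}I_{ij}}.$$

**Corollary 1.1.** Suppose that node $0$ has no observations.

(i) In the star, the heard sensors are $K=\{k\geq 1:tI_{k,i}\ge c_k\}$, and

$$G_{ij}(t)=\inf_{0\le s\le t}\Big\{\sum_{k\in K}\big[sI_{k,i}+(t-s)I_{k,ij}\big]+\sum_{k\geq 1,\,k\notin K}H_{k,j}(t-s,c_k)\Big\}.$$

(ii) If the network is strongly connected and all links have the same exponent $c$, then

$$t_i^*=t_i^{\rm cen}\vee\frac{c}{\max_kI_{k,i}}.$$

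*Proof.* (i) Link $(k,0)$ is open if and only if $x_k\ge c_k$. So feasibility means $y_k<c_k$ outside $K$. By Lemma 2, $H_{k,j}(v,y)$ is non-increasing in $y$ and continuous for $y>0$.

(ii) If $t\max_kI_{k,i}<c$, no link opens and $F_i(t)=0$. Otherwise, the surprise of the strongest node opens the links along every path leaving it. Hence all links open, $F_i(t)=tI_i$, and $G_{ij}(t)=t(I_i\wedge I_{ij})$. ∎

Thus, under a common budget, all strongly connected networks are equally good, and the star with feedback is one of them. Only the strongest sensor has to overcome the budget.

Without feedback the situation is different. In pure detection, the centralized delay $aL/I_i$ is attainable in the star if and only if $c_k\le aI_{k,i}/I_i$ for every affected sensor. These are the local thresholds of Mei's rule [12]. So no protocol on the star keeps that delay with better communication exponents.

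### B. One-Shot Schemes and the $M$-th Alarm

Consider the $M$-fault problem with $d$ identical channels and $2\le M<d$. Let $I$ be the common value of $\mathrm{KL}(q_k\|f_k)$. Let $\sigma_k$ be the first time the ordinary CuSum statistic of sensor $k$ reaches $z>0$, and let $\sigma_{(1)}\le\dots\le\sigma_{(d)}$ be the ordered times. The decision $D$ is the set of the first $M$ sensors to report, with ties broken arbitrarily.

**Corollary 1.2.**

(i) For every $z$ and $A$, the $M$-th alarm rule $T=\sigma_{(M)}$ satisfies

$$\sup_\nu\mathbb P_{\nu,A}(D\ne A\mid T>\nu)\ge1-2/d\ge1/3.$$

(ii) Let $b\le a$. In any network, one-shot procedures that satisfy (1)–(2) have $\liminf\mathcal P_A[T]/L\ge a/I$. Conversely, let $z=(a+\delta)L$ with $\delta>0$, let $w=\lceil L^2\rceil$, and set

$$T=\sigma_{(M)}\wedge(\sigma_{(1)}+w),$$

with $D$ arbitrary if the deadline comes first. This rule satisfies (1)–(2) for large $L$, and $\limsup\mathcal J_A[T]/L\le(a+\delta)/I$.

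*Proof.* (i) Let $p_\nu=\mathbb P_\infty(\sigma_1>\nu)$, which is positive and tends to $0$. Given $T>\nu$, the number of reports up to time $\nu$ is Binomial$(d,1-p_\nu)$ conditioned to be at most $M-1$. It equals $M-1$ with probability tending to one. By symmetry, the reporting set is then uniform, and it must lie in $A$ for $D$ to be correct. This has probability $M/\binom d{M-1}\le2/d$.

(ii) For the lower bound, apply Theorem 1(i) with $\eta_{kl}=\alpha$. If $tI<a$, no link opens and $F_A(t)=0$.

For the upper bound, recall that under $\mathbb P_\infty$ the CuSum statistic at a fixed time is at least $z$ with probability at most $e^{-z}$. This event is increasing in the log-likelihood ratios, while $\{\sigma_k\ge n\}$ is decreasing. Harris's inequality [26] therefore gives

$$\mathbb P_\infty(\sigma_k=n\mid\sigma_k\ge n)\le e^{-z}.$$

Hence $\mathbb E_\infty[T]\ge e^z/d$. Moreover, since $\{\sigma_{(1)}>\nu\}\subseteq\{T>\nu\}\subseteq\{\sigma_{(1)}>\nu-w\}$,

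$$\mathbb P_\infty(\sigma_{(1)}\le\nu\mid T>\nu)\le dwe^{-z}.$$

Given $\sigma_{(1)}>\nu$, an error requires one of two events. An unaffected sensor may report by time $\nu+w$, which has probability at most $dwe^{-z}$. Or an affected sensor may fail to do so, which by Chernoff's bound has probability at most $Me^{z/2}\big(\int\sqrt{f_1q_1}\big)^w$. This proves (2).

Finally, $T-\nu$ is at most the largest of the $M$ first-passage times over $z$ of the post-change log-likelihood ratio walks. These times are independent of $\mathcal F_\nu$, and each, divided by $z$, converges in mean to $1/I$. ∎

So the result of [10] does not extend to the $M$-th alarm rule, because old false reports accumulate. A deadline repairs the rule. When $b=0$, the best one-shot delay is $M$ times the centralized one.

### C. Dependent Streams

Consider the star, with no observations at node $0$. Let the vectors $(X_{1,n},\dots,X_{d,n})$ be independent over time, with values in a finite product set. Their joint distributions $f$ and $g_i$ are distinct and strictly positive, but otherwise arbitrary. Subscripts $k$ and $K$ denote marginals.

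Let $K=\{k:t\,\mathrm{KL}(g_{i,k}\|f_k)\ge c_k\}$. Call a triple $(s,r,r')$, consisting of $s\in[0,t]$ and two joint distributions, *feasible* if $r_K=r'_K=g_{i,K}$ and

$$s\,\mathrm{KL}(r_k\|f_k)+(t-s)\,\mathrm{KL}(r'_k\|f_k)<c_k\quad\text{for all }k\notin K.$$

Define

$$G_{ij}(t)=\inf\big\{s\,\mathrm{KL}(r\|f)+(t-s)\,\mathrm{KL}(r'\|g_j)\big\}\tag{11}$$

over feasible triples. Let $F_i(t)$ be the same infimum restricted to $s=t$, and define $t_i^*$ by (8).

**Theorem 2.** Assume (4), with $b>0$ and all $c_k>0$, and suppose that all $t_i^*$ are finite. Then the infima of $\mathcal J_i[T]$ and $\mathcal P_i[T]$ over $\mathcal C(\alpha,\beta,\eta)$ are both asymptotic to $t_i^*L$. One family of procedures attains them for all $i$.

*Proof.* Appendix D. ∎

With dependence, $F_i(t)$ can exceed $t\,\mathrm{KL}(g_{i,K}\|f_K)$. Without a change, unusual data at the heard sensors would tend to make their correlated neighbors transmit. The silence of those neighbors is then evidence for the change itself.

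## V. A Gaussian Example

Consider the concurrent-fault problem with $f_k=\mathcal N(0,1)$, $q_k=\mathcal N(\mu,1)$, $I=\mu^2/2$, and a common exponent $c$. For a fault that affects sensor $k$, (6) becomes

$$H(v,y)=\big((\sqrt{vI}-\sqrt y)^+\big)^2.$$

Let $A$ have $M<d$ elements and consider the star. If $tI<c$, then $F_A(t)=0$. If $tI\ge c$, the heard sensors are those in $A$. An alternative that omits a sensor of $A$ then costs at least $tI$ in (7). An alternative that adds one sensor costs $sMI+H(t-s,c)$, and adding more sensors costs no less. Since $\partial H/\partial v\le I$, the minimum is at $s=0$. Hence $\min_BG_{AB}(t)=(\sqrt{tI}-\sqrt c)^2$, and we obtain the following.

| Architecture | Optimal delay, in units of $L/I$ |
|---|---|
| Centralized | $\max\{a/M,\ b\}$ |
| Star with feedback | $\max\{a/M,\ b,\ c\}$ |
| Star without feedback | $\max\{a/M,\ (\sqrt b+\sqrt c)^2\}$ |

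When $a=b=c$, feedback recovers the centralized delay, and its absence multiplies the delay by four.

The example also explains the weakened alternatives in (10). Under $\mathcal N(\mu/2,1)$, the ordinary CuSum statistic has no drift. With probability tending to one, it stays below any threshold of order $L$ for $tL$ steps. Under $\mathcal N(\mu,1)$, data of this kind have exponent $tI/4$. So the silence of an ordinary CuSum is worth at most $tI/4$, whereas $H(t,c)$ is close to $tI$ for small $c$.

## VI. Conclusion

We determined the first-order optimal delay of sequential change diagnosis when communication before the change is limited. The result holds for arbitrary networks with independent streams, and for the star with dependent finite-valued streams. The lower bounds apply to all protocols, so they separate the cost of limited communication from the cost of a particular scheme.

Three questions remain. Our results are first-order, and the size of the next term is not determined here. The optimal procedure uses a sliding window, and we do not know whether a recursive one exists. Finally, for dependent streams in a general network, silence can itself trigger transmissions, so a different cascade will be needed.

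## Appendix A: The Cascade and the Hoeffding Exponent

**Lemma 1.**

(a) If $(k,l)\notin\mathcal O(x)$, then $x(K_k(\mathcal O(x)))<c_{kl}$. No link of $\mathcal O(x)$ enters $K(x)$ from outside.

(b) If $x'\le x$ and $x'=x$ on $K(x)$, then $K(x')=K(x)$.

(c) If $x_k\ge\max c_{lm}$, where the maximum is over all links, then $k\in K(x)$.

*Proof.* Part (a) restates the definitions. For (b), induction on the steps of the cascade gives $\mathcal O(x')\subseteq\mathcal O(x)$. If $k\in K(x)$, every open path into $k$ lies in $K(x)$, where the two vectors agree. A second induction therefore shows that links with origin in $K(x)$ open at the same step for $x$ and $x'$. For (c), the links of a path from $k$ to $0$ open one after another. ∎

Fix $k,j$, and abbreviate $f=f_k$, $g=g_{k,j}$, $r_\theta=r_{k,j,\theta}$ and $H=H_{k,j}$. For $\theta\in(0,1]$, let

$$\phi(\theta)=-\theta^{-1}\log\int f^{1-\theta}g^\theta\ \ge0.$$

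The following lemma is classical [21], [22].

**Lemma 2.** The function $\phi$ extends continuously to $[0,1]$, with $\phi(0)=\mathrm{KL}(f\|g)$. The minimum in (6) is attained at some $r_\theta$ with $\theta\in[0,1]$, and

$$H(v,y)=\sup_{0<\theta\le1}\Big\{v\phi(\theta)-\frac{1-\theta}{\theta}\,y\Big\}.\tag{12}$$

In particular, $H$ is non-decreasing in $v$, and convex and non-increasing in $y$. Also $H(v,0)=v\,\mathrm{KL}(f\|g)$, and $H(v,y)>0$ if $y<v\,\mathrm{KL}(g\|f)$.

*Proof.* We have $f^{1-\theta}g^\theta\le f+g$, and $\log(g/f)$ is integrable under $f$ and $g$. Dominated convergence gives the claim about $\phi$ and the continuity of $\theta\mapsto\mathrm{KL}(r_\theta\|f)$ on $[0,1]$. For every density $r$,

$$\theta\,\mathrm{KL}(r\|g)+(1-\theta)\,\mathrm{KL}(r\|f)=\mathrm{KL}(r\|r_\theta)+\theta\phi(\theta).$$

This gives "$\ge$" in (12).

If $0<y<v\,\mathrm{KL}(g\|f)$, equality holds at the $\theta$ for which $v\,\mathrm{KL}(r_\theta\|f)=y$. If $y\ge v\,\mathrm{KL}(g\|f)$, take $r=g$ and $\theta=1$. If $y=0$, take $r=f$ and let $\theta\downarrow0$. Positivity follows because the minimum is attained and $r=g$ violates the constraint. ∎

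We can now check that $0<t_i^*<\infty$. Positivity follows from $G_{ij}(t)\le F_i(t)\le tI_i$. For large $t$, Lemma 1(c) puts every node with $I_{k,i}>0$ in $K$, and it gives $y_k<\bar y$ outside $K$ for feasible $y$. Taking $\theta=1/2$ in (12), and using $I_i,I_{ij}>0$, we see that $F_i(t)$ and $G_{ij}(t)$ grow linearly in $t$.

## Appendix B: Proof of Theorem 1(i)

Fix $i$ and $0<t<t'<t_i^*$, and let $n=tL$. It suffices to find $\nu=\nu(L)$ such that

$$\mathbb P_{\nu,i}(T\le\nu+n\mid T>\nu)\to0.\tag{13}$$

**Choice of the change point.** Let $U_{kl}$ be the event that link $(k,l)$ is used during $(\nu,\nu+n]$. By (1) and (3),

$$\sum_\nu\mathbb P_\infty(\nu<T\le\nu+n)\le n\alpha\,\mathbb E_\infty[T],\qquad\sum_\nu\mathbb P_\infty(U_{kl},\,T>\nu+n)\le n\eta_{kl}\,\mathbb E_\infty[T].$$

Divide these inequalities by $\alpha$ and $\eta_{kl}$ respectively, and add them. Since $\sum_\nu\mathbb P_\infty(T>\nu)=\mathbb E_\infty[T]$, there is a $\nu$ with $\mathbb P_\infty(T>\nu)>0$ such that, with $C=1+|\mathcal E|$ and for all links,

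$$\mathbb P_\infty(T\le\nu+n\mid T>\nu)\le Cn\alpha,\qquad\mathbb P_\infty(U_{kl},\,T>\nu+n\mid T>\nu)\le Cn\eta_{kl}.\tag{14}$$

We fix this $\nu$. Note that (2) gives, for every $u\ge0$ and $j$,

$$\mathbb P_{\nu+u,j}(T>\nu+u,\,D\ne j\mid T>\nu)\le\beta.\tag{15}$$

**Scenarios.** A *scenario* is a law $Q$ on $\mathcal F_{\nu+n}$ of the following form. On $\mathcal F_\nu$ it equals $\mathbb P_\infty(\cdot\mid T>\nu)$. The later observations are independent of $\mathcal F_\nu$ and of each other. The interval $[0,t]$ is divided into finitely many pieces that do not depend on $L$. On each piece, scaled by $L$ and shifted by $\nu$, each node $k$ has a fixed density of the form $r_{k,j,\theta}$.

The surprise $x_k$ of node $k$ under $Q$ is the sum over pieces of length times divergence from $f_k$.

All log-likelihood ratios between such densities are integrable under each of them. Let $Q,Q'$ be scenarios restricted to $\mathcal F_{\nu+uL}$, where $u\le t$. By the law of large numbers, $L^{-1}\log(dQ/dQ')$ converges in $Q$-probability to the normalized divergence $\Delta(Q\|Q')=\lim L^{-1}\mathrm{KL}(Q\|Q')$. The inequality $Q(E)\le e^{\lambda}Q'(E)+Q(\log(dQ/dQ')>\lambda)$ then shows, for $E\in\mathcal F_{\nu+uL}$, that

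$$Q'(E)\le e^{-zL+o(L)}\ \text{ and }\ \Delta(Q\|Q')<z\quad\Longrightarrow\quad Q(E)\to0.\tag{16}$$

**Lemma 3.** If a scenario has total surprise $x(V)<a^*$, then $Q(T\le\nu+n)\to0$.

*Proof.* If $a^*=a$, use (14) and (16). Otherwise $a^*=b$. Divide $[0,t]$ into cells $(u,u+\delta]$. Fix a cell and a decision $i'$, and choose $j\ne i'$. By (15), the event

$$\{\nu+uL<T\le\nu+(u+\delta)L,\ D=i'\}$$

has probability at most $\beta$ under $Q'=\mathbb P_{\nu+uL,j}(\cdot\mid T>\nu)$.

On $\mathcal F_{\nu+(u+\delta)L}$, the law $Q'$ differs from the no-change law only within the cell. Hence $\Delta(Q\|Q')\le x(V)+C'\delta$, where $C'$ does not depend on $\delta$. For small $\delta$ this is less than $b$. Apply (16) and sum over cells and decisions. ∎

The next lemma is the key step. It shows that no protocol, however interactive, can get ahead of the cascade.

**Lemma 4.** Let $Q$ be a scenario with surprise $x\le y$. Then, with $Q$-probability tending to one, no link outside $\mathcal O(y)$ is used during $(\nu,\nu+n]$.

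*Proof.* Call the links outside $\mathcal O(y)$ *closed*, write $K_k=K_k(\mathcal O(y))$, and let $U$ be the union of $U_{kl}$ over closed links. For $S\subseteq V$, let $Q^S$ be the scenario in which the nodes of $S$ behave as under $Q$ and the others keep their pre-change densities. We prove that $Q^S(U)\to0$ by induction on $|S|$. The case $S=V$ is the lemma.

Consider a modified run on the same data, in which every message sent on a closed link after time $\nu$ is discarded, so that the receiver sees silence. Let $U'_{kl}$ be the event that node $k$ tries to use the closed link $(k,l)$ during $(\nu,\nu+n]$ in this run. This event depends only on $\mathcal F_\nu$ and the observations of the nodes in $K_k$.

The two runs agree until a closed link is first used. Therefore $U'_{kl}\subseteq U$, and $U$ is the union over closed links of $U_{kl}\cap U'_{kl}$. Fix a closed link $(k,l)$.

If $S\subseteq K_k$, then Lemma 1(a) and (4) give $x(S)\le y(K_k)<c_{kl}\le a^*$. Lemma 3 gives $Q^S(T\le\nu+n)\to0$, while (14) and (16) give $Q^S(U_{kl},\,T>\nu+n)\to0$. Hence $Q^S(U_{kl})\to0$. This case includes $S=\emptyset$.

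If $S\not\subseteq K_k$, then $S\cap K_k$ is smaller than $S$. The laws $Q^S$ and $Q^{S\cap K_k}$ agree on $\mathcal F_\nu$ and on the nodes of $K_k$. By the induction hypothesis,

$$Q^S(U'_{kl})=Q^{S\cap K_k}(U'_{kl})\le Q^{S\cap K_k}(U)\to0.\qquad∎$$

**Scenarios that the fusion center cannot distinguish.** Let $K=K(t'\mathbf I_i)$ and $P=\mathbb P_{\nu,i}(\cdot\mid T>\nu)$. Call a scenario a *mimic* if it agrees with $P$ on the nodes of $K$ and its surprise is at most some $y$ with $K(y)=K$. The law $P$ is itself a mimic, with $y=t'\mathbf I_i$.

By Lemmas 1(a) and 4, under a mimic no link entering $K$ is used during $(\nu,\nu+n]$, except on an event of vanishing probability. Outside that event, node $0$ acts up to time $\nu+n$ as it would if those links were cut. Its actions in the cut network depend only on $\mathcal F_\nu$ and the observations in $K$. Thus, for every mimic $Q$ and every $B\subseteq(\nu,\nu+n]\times\mathcal I$,

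$$P\big((T,D)\in B\big)-Q\big((T,D)\in B\big)\to0.\tag{17}$$

Since $P(D\ne i)\le\beta\to0$, to prove (13) it suffices to find a mimic with $Q(T\le\nu+n,\,D=i)\to0$. Because $t'<t_i^*$, one of the following cases holds.

*Case 1: $F_i(t')\le a^*$.* Let $Q$ have densities $g_{k,i}$ on $K$ and $f_k$ elsewhere. This is a mimic with total surprise $(t/t')F_i(t')<a^*$, so Lemma 3 applies.

*Case 2: $b>0$ and $G_{ij}(t')\le b$ for some $j\neq i$.* Choose $s'$ and a feasible $y$ in (7), at time $t'$, whose cost $\gamma$ satisfies $(t/t')\gamma<b$. Put $s=(t/t')s'$. For $k\notin K$, let $r_k$ be the minimizer for $H_{k,j}(t'-s',y_k)$ given by Lemma 2.

Under $Q$, let the nodes of $K$ have densities $g_{k,i}$. Let each other node have density $f_k$ up to time $\nu+sL$ and $r_k$ afterwards. The surprise of $Q$ is at most $y$, so $Q$ is a mimic. Its normalized divergence from $\mathbb P_{\nu+sL,j}(\cdot\mid T>\nu)$ is $(t/t')\gamma<b$. By (15) and (16),

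$$Q(\nu+sL<T\le\nu+n,\ D=i)\to0.$$

The total surprise of $Q$ up to time $\nu+sL$ is $s\,\mathbf I_i(K)<b\le a^*$. Apply Lemma 3 to the scenario that follows $Q$ up to that time and the pre-change densities afterwards. This gives $Q(T\le\nu+sL)\to0$.

*Case 3: $b=0$, $F_i(t')>a^*$, and $G_{ij}(t')=0$ for some $j\neq i$.* Take a sequence of pairs $(s',y)$ in (7), at time $t'$, with cost tending to zero. Since $\mathbf I_i(K)>0$, we have $s'\to0$. It follows that $I_{k,ij}=0$, that is, $g_{k,j}=g_{k,i}$, for all $k\in K$.

For $k\notin K$, we eventually have $y_k\ge tI_{k,j}$. Otherwise $I_{k,j}>0$, and along a subsequence the cost would be at least $H_{k,j}((t+t')/2,\,tI_{k,j})>0$. Hence $t\mathbf I_j\le y$ for some feasible $y$. So $Q=\mathbb P_{\nu,j}(\cdot\mid T>\nu)$ is a mimic, and $Q(T\le\nu+n,\,D=i)\le\beta\to0$.

This proves (13). Hence $\liminf\mathcal P_i[T]/L\ge t$, and we let $t\uparrow t_i^*$. ∎

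## Appendix C: Proof of Theorem 1(ii)

We first reduce the problem to estimates for a single window.

**Lemma 5.** Suppose that, for each $i$ and each time $n\ge w_i$, the network runs a routine that uses only the last $w_i$ observations and either accepts $i$ or does not. Let $w_i/L\to\tau_i\in(0,\infty)$. Suppose that, for some $\kappa>0$ and all large $L$, each run satisfies the following.

- (W1) Under $\mathbb P_\infty$, it accepts with probability at most $e^{-(a+\kappa)L}$ and uses link $(k,l)$ with probability at most $e^{-(c_{kl}+\kappa)L}$.
- (W2) Under every $\mathbb P_{\nu,j}$ with $j\ne i$, it accepts with probability at most $e^{-(b+\kappa)L}$.
- (W3) If its whole window follows fault $i$, it fails to accept with probability at most $\pi_L$, where $\pi_L\to0$.

Then the procedure that stops at the first acceptance belongs to $\mathcal C(\alpha,\beta,\eta)$ for large $L$, and $\limsup\mathcal J_i[T]/L\le\tau_i$.

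*Proof.* Consecutive windows of length $w_i$ after $\nu$ are independent of each other and of $\mathcal F_\nu$. So, for all $v\in\mathbb N$,

$$\mathbb P_{\nu,i}(T>\nu+vw_i\mid\mathcal F_\nu)\le\pi_L^{\,v}.\tag{18}$$

Thus $\mathcal J_i[T]\le w_i/(1-\pi_L)$, which also implies $\mathbb E_\infty[T]<\infty$.

Let $W=\max_iw_i$ and $p=|\mathcal I|e^{-(a+\kappa)L}$. For large $L$ we have $4Wp\le1$. We claim that, for all $n$,

$$\mathbb P_\infty(T>n-W)\le2\,\mathbb P_\infty(T>n).\tag{19}$$

The argument is the induction used for the Lovász local lemma. The claim is trivial for $n\le0$. Suppose that it holds at all times before $n$. Acceptance at a time $v\le n$ is independent of $\{T>v-W\}$, so

$$\mathbb P_\infty(T=v)\le p\,\mathbb P_\infty(T>v-W)\le2p\,\mathbb P_\infty(T>v-1).$$

Therefore $\mathbb P_\infty(T>n)\ge(1-2p)^W\,\mathbb P_\infty(T>n-W)$, which gives (19).

The same bound on the hazard gives $\mathbb E_\infty[T]\ge1/(2p)$, hence (1). Next, let $E$ depend only on observations after time $\nu-W$. Then $E$ is independent of $\{T>\nu-W\}$, and (19) gives

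$$\mathbb P(E\mid T>\nu)\le2\,\mathbb P(E)\quad\text{for }\mathbb P=\mathbb P_\infty\text{ or }\mathbb P_{\nu,j}.\tag{20}$$

Apply (20) to the use of link $(k,l)$ at time $\nu+1$ and sum over $\nu$. This gives

$$\mathbb E_\infty[N_{kl}]\le2|\mathcal I|\,e^{-(c_{kl}+\kappa)L}\,\mathbb E_\infty[T],$$

hence (3). Finally, (W2), (18) and (20) give

$$\mathbb P_{\nu,j}(D\ne j\mid T>\nu)\le2|\mathcal I|L^2e^{-(b+\kappa)L}+\pi_L^{\lfloor L^2/w_j\rfloor}.$$

The last term is smaller than $e^{-(b+1)L}$ for large $L$. This proves (2). ∎

Choose the values $t_i$ and $\rho>1$ so that $\rho t_i\le t_i^*+\delta$ for all $i$. Fix $i$ and write $t=t_i$. We verify (W1)–(W3) for the routine of Section III-C, when $m$ is large and $\varepsilon$ is then chosen small. The score vector $S$ takes values in a finite set that does not depend on $L$, which gives the claim about messages.

**What node $0$ receives.** Lists only grow, so they stabilize within $|V|^2$ stages. By induction on stages, every transmission takes place on a link of $\mathcal O(S)$. At termination, the list of $k$ is contained in that of $l$ whenever its total is at least $c_{kl}$. Induction on the steps of the cascade then shows that the list of $k$ contains all nodes of $K_k(\mathcal O(S))$ with positive score.

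So node $0$ ends with exactly the positive scores in $K(S)$. It follows that

$$i\text{ is accepted}\iff S=t\mathbf I_i\text{ on }K\ \text{ and }\ K(S)=K.\tag{21}$$

The implication from right to left is immediate. Conversely, acceptance means that $S\,\mathbf 1_{K(S)}=t\mathbf I_i\mathbf 1_K$. Lemma 1(b), applied to $S$ and to $t\mathbf I_i$, then gives $K(S)=K$. Also, by Lemma 1(c), acceptance implies $S_k<\bar y$ for every non-voter.

For a non-voter, the definition of the score gives

$$S_k>0\ \Rightarrow\ Y_k\ge\rho L(S_k+\varepsilon),\qquad S_k<\bar y\ \Rightarrow\ Y_k<\rho L(S_k+2\varepsilon).\tag{22}$$

**Proof of (W3).** Suppose that the window follows fault $i$. By the strong law of large numbers, partial sums differ from their means by $o(L)$, uniformly over the window, with probability tending to one. So every voter passes (9).

For every density $r$ in (10), the mean of $\log(r/f_k)$ under $g_{k,i}$ is $I_{k,i}-\mathrm{KL}(g_{k,i}\|r)\le I_{k,i}$. Hence every non-voter has $Y_k\le\rho L(tI_{k,i}+\varepsilon)$, and so $S_k\le tI_{k,i}$ by (22). Thus $S\le t\mathbf I_i$, with equality on $K$. Lemma 1(b) and (21) show that $i$ is accepted.

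**Proof of (W1).** Put $\rho_1=(1+\rho)/2$. Under $\mathbb P_\infty$, Ville's inequality, applied backwards in time, gives $\mathbb P_\infty(Y_k\ge z)\le m|\mathcal I|e^{-z}$. Markov's inequality, applied to (9) with $u=w$, shows that a voter passes with probability at most $e^{-wI_{k,i}+\varepsilon L}$.

For small $\varepsilon$, these bounds and (22) give $\mathbb P_\infty(S_k=v)\le Ce^{-\rho_1Lv}$ for every node and every possible score $v$. The scores are independent and take finitely many values, so

$$\mathbb P_\infty(S(V)\ge z)\le C'e^{-\rho_1Lz}.$$

Acceptance requires $S(V)\ge F_i(t)>a$. Use of link $(k,l)$ requires $S(V)\ge c_{kl}\vee v_0$, where $v_0$ is the smallest possible positive score. This proves (W1), including when $c_{kl}=0$.

**Proof of (W2).** Under $\mathbb P_{\nu,j}$, let $u$ be the number of pre-change observations in the window, and set $s=tu/w$. Then $u\ge\rho Ls$ and $w-u\ge\rho L(t-s)$.

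For a voter, the left side of (9) is the log-likelihood ratio of fault $i$ against the true law of the window. Markov's inequality gives

$$\mathbb P_{\nu,j}(S_k>0)\le\exp\big\{-\rho L\,[sI_{k,i}+(t-s)I_{k,ij}]+\varepsilon L\big\}.\tag{23}$$

For a non-voter, let $Z$ be the sum of $\log(g_{k,j}/f_k)$ over the last $v=w-u$ observations, and let $\phi$ be as in Lemma 2. For each $\theta$ on the grid, $Y_k\ge\theta Z+v\theta\phi(\theta)$. Also $\mathbb E_{\nu,j}[e^{-(1-\theta)Z}]=e^{-v\theta\phi(\theta)}$. Chernoff's bound therefore gives

$$\mathbb P_{\nu,j}(Y_k<z)\le\exp\Big\{-v\phi(\theta)+\frac{1-\theta}{\theta}\,z\Big\}.$$

Let $\omega_m$ be the largest oscillation of any of the functions $\phi$ over an interval of length $1/m$, so that $\omega_m\to0$. Rounding $\theta$ up to the grid in (12) reduces $\phi$ by at most $\omega_m$ and does not increase $(1-\theta)/\theta$. On the grid, $(1-\theta)/\theta\le m$. By (22), for $y_k<\bar y$,

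$$\mathbb P_{\nu,j}(S_k=y_k)\le\exp\big\{-\rho L\,[H_{k,j}(t-s,y_k)-t\omega_m-2m\varepsilon]\big\}.\tag{24}$$

By (21), any score vector $y$ that leads to acceptance is feasible in (7). A non-voter in $K$ has $g_{k,i}=f_k$ and $y_k=0$. For such a node, $H_{k,j}(t-s,0)=(t-s)I_{k,ij}$, which is its term in (7).

Multiply (23) and (24) over the nodes and sum over the finitely many score vectors. The probability of acceptance is at most

$$C\exp\big\{-\rho L\,[G_{ij}(t)-|V|(t\omega_m+2m\varepsilon)]\big\}.$$

Since $G_{ij}(t)>b$, we can choose $m$, and then $\varepsilon$, so that the bracket exceeds $b$ for all $i\ne j$. This proves (W2), and Lemma 5 completes the proof. ∎

## Appendix D: Proof of Theorem 2

**Lower bound.** Follow Appendix B, with scenarios now given by piecewise constant joint distributions. Total surprise is the normalized divergence from $f$. Statements (14)–(16) and Lemma 3 did not use independence across nodes, so they remain valid.

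In place of Lemma 4, suppose that the marginal surprise of sensor $k$ under $Q$ is less than $c_k$. Replace each joint distribution $r$ in $Q$ by $r_k\,f(\cdot\mid X_k)$. In the star, $U_{kl}$ depends only on $\mathcal F_\nu$ and the observations of sensor $k$, so this replacement leaves the probability of $U_{k0}$ unchanged. The new scenario has total surprise less than $c_k\le a^*$. Lemma 3, (14) and (16) give $Q(U_{k0})\to0$.

Let $K$ be the heard set at time $t'$. Given a feasible $(s',r,r')$ at time $t'$, let $Q$ follow $r$ up to time $\nu+(t/t')s'L$ and $r'$ afterwards. Under both $Q$ and $P$, the sensors outside $K$ are silent with probability tending to one. The sensors in $K$ have the same joint law under both. Hence (17) holds.

If $F_i(t')\le a^*$, take $s'=t'$ and a nearly optimal $r$, and argue as in Case 1. Otherwise $G_{ij}(t')\le b$ for some $j$. Take a nearly optimal triple in (11) and argue as in Case 2. The total surprise up to the switching time is the first term of the cost, multiplied by $t/t'$, so it is less than $b$.

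**Upper bound.** Fix $i$ and a value $t$ that satisfies the inequalities in (8). Choose $1<\rho'<\rho$, with $\rho$ so close to one that $\rho t\,\mathrm{KL}(g_{i,k}\|f_k)<c_k$ for all $k\notin K$. Let $w=\lceil\rho tL\rceil$.

For $0\le u\le w$, let $\hat r$ and $\hat r'$ be the empirical distributions of the first $u$ and the last $w-u$ vectors in the window. Sensor $k$ transmits its window if

$$\max_u\big\{u\,\mathrm{KL}(\hat r_k\|f_k)+(w-u)\,\mathrm{KL}(\hat r'_k\|f_k)\big\}\ge\rho'Lc_k.\tag{25}$$

Node $0$ accepts $i$ if exactly the sensors in $K$ transmit and, for every $u$,

$$u\|\hat r_K-g_{i,K}\|_1+(w-u)\|\hat r'_K-g_{i,K}\|_1\le w^{3/4}.\tag{26}$$

Under fault $i$, Kolmogorov's maximal inequality shows that (26) holds with probability tending to one. Also, the left side of (25), divided by $w$, converges in probability to $\mathrm{KL}(g_{i,k}\|f_k)$. This gives (W3).

By the method of types [27], there are polynomially many splits and pairs of empirical distributions. If the first $u$ vectors follow $f$ and the rest follow $g_j$, a given pair has probability at most

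$$\exp\big\{-u\,\mathrm{KL}(\hat r\|f)-(w-u)\,\mathrm{KL}(\hat r'\|g_j)\big\}.\tag{27}$$

The same bound for a single sensor under $\mathbb P_\infty$ shows that (25) has probability at most $e^{-\rho'c_kL+o(L)}$.

Now take any sequence of triples $(tu/w,\hat r,\hat r')$ compatible with acceptance, and any limit point $(s,r,r')$. If one piece has zero length, replace its distribution by $g_i$. Then (26) gives $r_K=r'_K=g_{i,K}$. For $k\notin K$, the failure of (25) bounds the marginal surprise by $(\rho'/\rho)c_k<c_k$. So the limit is feasible.

By compactness and continuity, (27) is at most $e^{-\rho G_{ij}(t)L+o(L)}$, uniformly over such triples. With $u=w$, the same argument bounds the probability of acceptance under $\mathbb P_\infty$ by $e^{-\rho F_i(t)L+o(L)}$. This gives (W1) and (W2). Apply Lemma 5, and let $\rho t_i\downarrow t_i^*$ slowly for all $i$. ∎
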